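# A short proof of the Kauranen–Koskela theorem on boundary blow-up under Sobolev mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauranen and Koskela proved that a map in $W^{1,n}(\mathbb B^n,\mathbb R^m)$ sends the unit sphere to a set of zero $n$-dimensional Hausdorff measure, provided that its modulus of continuity is sufficiently regular and satisfies a divergence condition. We give a one-page proof, which also removes the regularity assumptions. A few more lines give a version for logarithmic gauges, which contains their second theorem, on Hölder maps.

## 1. Introduction

Let $\mathbb B$ be the open unit ball of $\mathbb R^n$ and let $S=\partial\mathbb B$. We assume $n\ge2$, since for $n=1$ the sphere has two points and the results are trivial. A *modulus* is a nondecreasing function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(0+)=0$. A map $f:\overline{\mathbb B}\to\mathbb R^m$ *has modulus $\psi$* if $|f(x)-f(x')|\le\psi(|x-x'|)$ for all $x\ne x'$.

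**Theorem 1.** *Let $f:\overline{\mathbb B}\to\mathbb R^m$ have modulus $\psi$ and belong to $W^{1,n}(\mathbb B,\mathbb R^m)$. If*
$$
\int_0\left|\frac{\log\psi(t)}{\log t}\right|^n\frac{dt}{t}=\infty, \tag{1}
$$
*then $\mathcal H^n(f(S))=0$.*

### Previous results

Jones and Makarov [JM, Theorem C.1] proved this for conformal maps of the disc, using harmonic measure, and showed that (1) is sharp in that setting. Koskela and Rohde [KR] and Nieminen [N] developed another approach, through the quasihyperbolic metric and mean porosity. For general Sobolev maps, the Hölder case follows from the work of Malý and Martio [MM] on Lusin's condition (N); see also [KMZ].

The best previous result is that of Kauranen and Koskela [KK, Theorem 1.1]. They proved Theorem 1 for *allowable* moduli. These are the increasing $C^1$ bijections $\psi$ of $(0,\infty)$ such that, for small $t$ and with $u=\psi^{-1}$,

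- $tu'(t)/u(t)$ is defined and decreasing;
- $\log(1/u(t))\le\beta\log(1/u(\sqrt t))$ for some constant $\beta$;
- $t\log t\,(\log\psi(t))'/\log\psi(t)$ is monotone.

To our knowledge, theirs is the only previous proof of that theorem. They also showed that if $f$ is Hölder continuous, then $f(S)$ is null for the gauge $r^n\log(1/r)$ [KK, Theorem 1.2].

### What is new

The main contribution is the proof of Theorem 1 in Section 3. As in [KK], we begin with the averages of $f$ over Whitney-type pieces of the ball, whose increments lie in $\ell^n$ by the Poincaré inequality. This standard fact is proved in Step 1.

From there, [KK] converts (1) into a condition on $\psi^{-1}$, using allowability and a result of [N]. It attaches two infinite weighted families of balls to each Whitney cube and splits the sphere into countably many pieces. It then shows that half of the dyadic annuli about each image point are good, and selects balls in each good annulus by a case analysis. Finally it rescales and reweights the balls, and compares weighted with ordinary Hausdorff content.

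We replace this construction by a telescoping sum. Let $d_j$ be the distance to the set of averages of generation $j$, and let $\mu$ be a Frostman measure on $f(S)$. One use of the triangle inequality shows that the increments of
$$
I_j=\int\log\frac1{d_j}\,d\mu
$$
are bounded above by an $\ell^n$ sequence. Hardy's inequality then shows that the integral in (1) converges. Nothing in the construction depends on $\psi$, which is why allowability is not needed.

The same argument gives a scale of results joining the two theorems of [KK]. For $0\le s\le1$, put
$$
h_s(r)=r^n\log^s(e+1/r).
$$
This gauge is increasing, satisfies $h_s(2r)\le2^nh_s(r)$, and defines the same Hausdorff measure as $r^n\log^s(1/r)$.

**Theorem 2.** *Let $0\le s\le1$. Let $f:\overline{\mathbb B}\to\mathbb R^m$ have modulus $\psi$ and belong to $W^{1,n}(\mathbb B,\mathbb R^m)$. If*
$$
\int_0\left|\frac{\log\psi(t)}{\log t}\right|^n\frac{dt}{t\,|\log t|^{s}}=\infty, \tag{2}
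$$
*then $\mathcal H^{h_s}(f(S))=0$.*

The case $s=0$ is Theorem 1. For $s=1$ and $\psi(t)=C_0t^\gamma$, condition (2) holds, and we recover [KK, Theorem 1.2]. A planar example in [KK] shows that the conclusion can fail for Hölder maps when $s>1$.

## 2. Three textbook facts

Balls are open, $f_B$ is the average of $f$ over $B$, and $C$ denotes constants depending only on $n$ and $m$. We use only the following outside results.

**Poincaré's inequality.** Let $U\subset\mathbb R^n$ be bounded, open and convex, and let $B,B'\subset U$ be balls of radius at least $\frac1{20}\operatorname{diam}U$. For $f\in W^{1,n}(U,\mathbb R^m)$,
$$
|f_B-f_{B'}|^n\le C\int_U|Df|^n .
$$
This follows from the usual form $\int_U|f-f_U|^n\le C(\operatorname{diam}U)^n\int_U|Df|^n$ [GT, (7.45)], since $|f_B-f_U|^n\le|B|^{-1}\int_U|f-f_U|^n$, and likewise for $B'$.

**Frostman's lemma** ([BP, Lemma 3.1.1]; for $s=0$, also [M, Theorem 8.8]). If $K\subset\mathbb R^m$ is compact and $\mathcal H^{h_s}(K)>0$, then there are a Borel probability measure $\mu$ on $K$ and a constant $M$ such that
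$$
\mu(B(z,r))\le M^nh_s(r)\qquad\text{for all } z\in\mathbb R^m,\ r>0 .
$$
When $s=0$ and $m=n$, the lemma is unnecessary: take normalized Lebesgue measure on $K$.

**Hardy's inequality** [HLP, Theorem 326]. For $a_j\ge0$ and $n>1$,
$$
\sum_{N\ge1}\Big(\frac{a_1+\dots+a_N}{N}\Big)^n\le\Big(\frac n{n-1}\Big)^n\sum_{j\ge1}a_j^n .
$$

## 3. Proof of Theorem 1

Let $K=f(S)$, a compact set.

### Step 1. Approximating $K$ by averages

For $j\ge0$, let $X_j$ be a maximal $2^{-j}$-separated subset of $S$. It is finite, and every point of $S$ is within $2^{-j}$ of it. Define
$$
B_{j,\xi}=B\big((1-2^{-j})\xi,\,2^{-j-1}\big),\qquad
Z_j=\{f_{B_{j,\xi}}:\xi\in X_j\},\qquad
d_j(y)=\operatorname{dist}(y,Z_j).
$$
Given $\omega\in S$, choose $\xi\in X_j$ within $2^{-j}$ of $\omega$. Then $B_{j,\xi}\subset B(\omega,2^{2-j})$, so $|f(\omega)-f_{B_{j,\xi}}|\le\psi(2^{2-j})$. Thus
$$
d_j\le\psi(2^{2-j})\quad\text{on }K. \tag{3}
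$$

We claim that the numbers
$$
a_j=\Big(\sum_{z\in Z_j}d_{j-1}(z)^n\Big)^{1/n}\quad(j\ge1)
\qquad\text{satisfy}\qquad\sum_{j\ge1}a_j^n<\infty. \tag{4}
$$
Given $\xi\in X_j$, choose $\xi'\in X_{j-1}$ within $2^{1-j}$ of $\xi$. Both $B_{j,\xi}$ and $B_{j-1,\xi'}$ lie in the convex set
$$
U_{j,\xi}=B(\xi,5\cdot2^{-j})\cap B(0,1-2^{-j-1}).
$$
By Poincaré's inequality,
$$
d_{j-1}(f_{B_{j,\xi}})^n\le|f_{B_{j,\xi}}-f_{B_{j-1,\xi'}}|^n\le C\int_{U_{j,\xi}}|Df|^n .
$$
The sets $U_{j,\xi}$ have bounded overlap. Indeed, $x\in U_{j,\xi}$ forces $2^{-j-1}<1-|x|<5\cdot2^{-j}$, which allows at most four values of $j$. For each $j$, separation allows at most $11^n$ points $\xi$. Summing gives $\sum_ja_j^n\le C\int_{\mathbb B}|Df|^n$, which proves (4).

### Step 2. The increment estimate

Suppose that $\mathcal H^n(K)>0$. By Frostman's lemma, $K$ carries a probability measure $\mu$ with $\mu(B(z,r))\le(Mr)^n$ for all balls. Put
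$$
I_j=\int\log\frac1{d_j}\,d\mu .
$$
This integral is finite, because $d_j$ is bounded on $K$ and $\mu\{d_j<e^{-t}\}\le\#Z_j\,(Me^{-t})^n$.

Let $j\ge1$ and $t>0$. If $d_{j-1}(y)>e^td_j(y)$ and $z$ is a point of $Z_j$ nearest to $y$, then
$$
e^t|y-z|<d_{j-1}(y)\le|y-z|+d_{j-1}(z).
$$
Therefore
$$
\{d_{j-1}>e^td_j\}\subset\bigcup_{z\in Z_j}B\Big(z,\frac{d_{j-1}(z)}{e^t-1}\Big). \tag{5}
$$
Since $e^t-1\ge t$, this set has $\mu$-measure at most $(Ma_j/t)^n$. Hence
$$
I_j-I_{j-1}=\int\log\frac{d_{j-1}}{d_j}\,d\mu
\le\int_0^\infty\min\Big\{1,\Big(\frac{Ma_j}{t}\Big)^n\Big\}\,dt
=\frac{n}{n-1}Ma_j\le2Ma_j. \tag{6}
$$

### Step 3. Summation

By (3) and (6),
$$
\log\frac1{\psi(2^{2-N})}\le I_N\le I_0+2M(a_1+\dots+a_N).
$$
For large $N$ and $2^{2-N}\le t\le2^{3-N}$, we have $\psi(2^{2-N})\le\psi(t)<1$ and $|\log t|\ge N/2$. So
$$
\int_{2^{2-N}}^{2^{3-N}}\left|\frac{\log\psi(t)}{\log t}\right|^n\frac{dt}t
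\le2^n\Big(\frac{|I_0|}{N}+2M\,\frac{a_1+\dots+a_N}{N}\Big)^n .
$$
The right side is summable in $N$, by (4), Hardy's inequality and $n>1$. This contradicts (1). Hence $\mathcal H^n(K)=0$. $\qquad\blacksquare$

## 4. Proof of Theorem 2

Keep Step 1, and suppose that $\mathcal H^{h_s}(K)>0$. Take a probability measure $\mu$ on $K$ with $\mu(B(z,r))\le M^nh_s(r)$, and define $I_j$ as before. It is finite because $\mu\{d_j<e^{-t}\}\le\#Z_j\,M^nh_s(e^{-t})$.

The only change is that we enlarge the balls in (5) slightly, to control the logarithm in the gauge. For $j\ge1$ and $z\in Z_j$, put
$$
\rho_{j,z}=d_{j-1}(z)+2^{-j},\qquad b_j=\Big(\sum_{z\in Z_j}\rho_{j,z}^n\Big)^{1/n}.
$$
Since $\#Z_j\le\#X_j\le C2^{j(n-1)}$, Minkowski's inequality gives $b_j\le a_j+C2^{-j/n}$. Thus $\sum_jb_j^n<\infty$.

For $\rho\ge2^{-j}$ and $t>0$, we have
$$
\log\Big(e+\frac{e^t-1}{\rho}\Big)\le\log\big(e^j+e^j(e^t-1)\big)=j+t\le j(1+t)
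$$
and
$$
(e^t-1)^n\ge t^n(1+t/2)^n\ge t^n(1+t).
$$
As $0\le s\le1$, these inequalities give
$$
h_s\Big(\frac{\rho}{e^t-1}\Big)\le j^s\Big(\frac\rho t\Big)^n .
$$
So the set in (5) has $\mu$-measure at most $(Mj^{s/n}b_j/t)^n$. The computation (6) now gives $I_j-I_{j-1}\le2Mj^{s/n}b_j$, and therefore
$$
\log\frac1{\psi(2^{2-N})}\le I_N\le N^{s/n}\big(|I_0|+2M(b_1+\dots+b_N)\big).
$$
As in Step 3, for large $N$,
$$
\int_{2^{2-N}}^{2^{3-N}}\left|\frac{\log\psi(t)}{\log t}\right|^n\frac{dt}{t\,|\log t|^s}
\le2^{n+s}\Big(\frac{|I_0|}{N}+2M\,\frac{b_1+\dots+b_N}{N}\Big)^n .
$$
The right side is summable by Hardy's inequality, which contradicts (2). $\qquad\blacksquare$
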